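\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dn}{\Delta n^2}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Logarithmic bounds on energy spreading in regular strongly nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In lattices of identical harmonic oscillators with purely nonlinear coupling, energy has been proposed to spread according to the self-similar solution of a nonlinear diffusion equation (NDE). The peak energy would then decay as a power of time. We prove that this is impossible. For an even coupling power $\lambda\ge4$, in any dimension and for every solution of finite nonzero energy, the participation number is $O\big((\ln t)^{4/(\lambda-2)}\big)$ as $t\to\infty$. Consequently, if a finite fraction of the energy is diluted as a power law, the structural entropy must grow at least logarithmically, as has been seen numerically. In two dimensions we exclude the NDE decay of the peak for every real $\lambda>3$. The bounds also hold for any arrangement of integer frequencies.
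\end{abstract}

\maketitle

\section{Introduction}

If linear waves cannot travel through a lattice, a localized excitation can spread only by nonlinear interactions. This is the case in disordered lattices with Anderson localized modes, and in strongly nonlinear lattices, whose coupling has no linear part. Simulations show subdiffusive power laws in both classes~\cite{S93,PS08,FKS09,MAP11}. The Nonlinear Diffusion Equation (NDE) has been proposed as a phenomenological description of these laws~\cite{MAP11}.

Mulansky and Pikovsky~\cite{MP12} carried this description over to two dimensions and to lattices without disorder. For identical harmonic oscillators with coupling power $\lambda$, a resonance argument led them to the law $\dn\sim t^{2/\lambda}$ for the second moment, in agreement with their simulations for $\lambda=4,6$. They also found a logarithmic growth of the structural entropy, which the NDE does not allow. They suggested breather-like peaks, supported by an approximately conserved norm, as a possible cause and left the question open.

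Three rigorous results are close to this question. Kopidakis, Komineas, Flach and Aubry~\cite{KKFA08} proved that large wave packets cannot spread completely in nonlinear Schr\"odinger lattices. Their proof needs an exactly conserved norm, which the oscillator lattice lacks. Bid\'egaray-Fesquet, Dumas and James~\cite{BDJ13} obtained the same conclusion for the averaged equation of the regular chain. They transferred it to the chain itself for small energy $E$ and times of order $E^{-(\lambda-2)/2}|\ln E|$. De Roeck, Giacomin, Hannani and Huveneers~\cite{DGHH25} treated all large times and arbitrary energy. For a chain with $\lambda=4$ and random frequencies with a smooth density, they proved that the peak energy almost surely stays above $\exp[-2(\ln t)^{3/4}]$. Their proof relies on resonances being rare. Without disorder it leaves only a bound of order $1/t$, which is compatible with the NDE.

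Here we treat the fully resonant lattice, for all times, all finite energies and all dimensions. For the two-dimensional cases simulated in~\cite{MP12}, the NDE gives a participation number $P\sim t^{1/2}$ for $\lambda=4$ and $P\sim t^{1/3}$ for $\lambda=6$. We prove instead that, for all large $t$,
\begin{equation}
 P(t)\le CE^2(\ln t)^2\quad(\lambda=4),\qquad
 P(t)\le CE^2\ln t\quad(\lambda=6).
\end{equation}

Exponentially accurate adiabatic invariants are classical~\cite{N84,BGG89,BG93,CM12}. We construct ours from a truncated Magnus series, following Mori, Kuwahara and Saito~\cite{MKS16,M18}. The idea of using dilution itself as the small parameter appears in~\cite{DGHH25}. The new element is an estimate of the \emph{relative} drift of the averaged coupling energy in terms of this quantity alone. The total energy does not enter it. The estimate can therefore be started at a late time, when the packet is supposed to be dilute, and run backwards to the initial state.

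Section~\ref{sec:model} defines the model, and section~\ref{sec:nde} lists the predictions of the NDE. We derive the drift estimate in section~\ref{sec:inv} and the bounds on spreading in section~\ref{sec:res}.

\section{Strongly Nonlinear Lattices}
\label{sec:model}

We consider the model of~\cite{MP12} with a harmonic local potential, on $\mathbb Z^d$:
\begin{equation}
 H=\sum_x E_x,\qquad
 E_x=\frac{p_x^2+\omega_x^2q_x^2}{2}+\frac12\sum_{b\ni x}U(r_b),\qquad
 U(r)=\frac{|r|^\lambda}{\lambda}.
\end{equation}
Here $\lambda>2$, $b=(x,y)$ runs over nearest-neighbor bonds, each counted once, and $r_b=q_y-q_x$. The regular lattice has $\omega_x=1$. At no extra cost we let $\omega_x$ be any bounded sequence of positive integers.

The states of finite energy are $u=(q,p)\in\ell^2$. The vector field is locally Lipschitz on $\ell^2$ and the energy bounds the norm, so solutions exist for all times. Throughout, a solution has energy $0<E<\infty$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $\lambda$.

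Let $w_x=E_x/E$, and let $\dn$ be the variance of this distribution. The peak energy, the participation number, the entropy and the structural entropy~\cite{VP03} are
\begin{equation}
 M=\max_xE_x,\qquad P=\Big(\sum_xw_x^2\Big)^{-1},\qquad
 S=-\sum_xw_x\ln w_x,\qquad S_{\rm str}=S-\ln P .
\end{equation}

The flow $\Phi^\theta$ of the uncoupled oscillators has period $T=2\pi$. It takes $q_x$ to
$q_x^\theta=q_x\cos\omega_x\theta+\omega_x^{-1}p_x\sin\omega_x\theta$. Put
\begin{equation}
 r_b^\theta=q_y^\theta-q_x^\theta,\qquad
 A_b=\max_\theta|r_b^\theta|,\qquad
 V_\theta=\sum_bU(r_b^\theta).
\end{equation}
Our two basic quantities are
\begin{equation}
 Q=\frac{\lambda}{T}\int_0^TV_\theta\,\rmd\theta,\qquad
 h=K\max_bA_b^{\lambda-2},\qquad K=8\pi d\lambda .
\end{equation}
We call $Q$ the resonant energy; $h$ measures the largest nonlinear frequency shift. Both are invariant under $\Phi^\theta$. Moreover $Q>0$ for $u\ne0$: if $Q=0$, then for each $\theta$ the square-summable sequence $q_x^\theta$ is constant in $x$, hence zero.

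The function $r_b^\theta$ contains at most two harmonics, so $A_b^2$ is at most four times its mean square. By Jensen's inequality,
\begin{equation}\label{eq:QA}
 \gamma\sum_bA_b^\lambda\le Q\le\sum_bA_b^\lambda,\qquad \gamma=2^{-\lambda},
\end{equation}
and therefore
\begin{equation}\label{eq:hQ}
 h\le K\,(Q/\gamma)^{(\lambda-2)/\lambda}.
\end{equation}
Since $\omega_x\ge1$, we have $|q_x^\theta|^2\le2E_x$ and $A_b^2\le4(E_x+E_y)$. With $a=(\lambda-2)/2$ and $G=d\,8^{\lambda/2}$, convexity gives
\begin{equation}\label{eq:QM}
 h\le K(8M)^a,\qquad Q\le G\sum_xE_x^{\lambda/2}\le GEM^a .
\end{equation}
Thus a lower bound on $Q$ limits how dilute the packet can be.

\section{Predictions of the NDE}
\label{sec:nde}

For the regular lattice, Ref.~\cite{MP12} proposes the equation $\partial_t\rho=\nabla\cdot(\rho^a\nabla\rho)$ for the energy density, with the same $a=(\lambda-2)/2$. In two dimensions its self-similar solution gives, at large times,
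\begin{equation}\label{eq:nde1}
 \dn\sim(E^at)^{2/\lambda},
\end{equation}
together with
\begin{equation}\label{eq:nde2}
 P\sim(E^at)^{2/\lambda},\qquad
 M\sim E\,(E^at)^{-2/\lambda},\qquad
 S_{\rm str}\approx\text{const}.
\end{equation}
We will test~\eqref{eq:nde2}. The NDE describes a smoothed density, around which the site energies fluctuate. The discrepancies found below are powers of $t$, so fluctuations by factors $t^{o(1)}$ cannot account for them.

\section{Resonant Invariant}
\label{sec:inv}

We use the bracket $\{f,g\}=\sum_x(\partial_{q_x}f\,\partial_{p_x}g-\partial_{p_x}f\,\partial_{q_x}g)$ and write $L_\theta f=\{f,V_\theta\}$. Given a solution $u$ and a starting time $s$, pass to the rotating frame $v(\theta)=\Phi^{-\theta}u(s+\theta)$. Then
\begin{equation}\label{eq:rot}
 \frac{\rmd}{\rmd\theta}f(v(\theta))=(L_\theta f)(v(\theta)),\qquad
 v(0)=u(s),\qquad v(T)=u(s+T).
\end{equation}
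The values of $Q$ and $h$ are the same at $v(\theta)$ and at $u(s+\theta)$.

Call an integer $n\ge1$ \emph{admissible} if $\lambda$ is an even integer or $n<\lambda$. In both cases $U\in C^n$. We fix an admissible $n$.

\subsection*{Nested brackets}

For $k\le n+1$ define
$B_k(\theta_1,\dots,\theta_k)=L_{\theta_k}\cdots L_{\theta_2}V_{\theta_1}$.

\begin{lemma}\label{lem:B}
For $1\le k\le n+1$, at every state and for all $\theta_1,\dots,\theta_k$,
\begin{equation}\label{eq:B}
 |B_k|\le\frac{(k-1)!}{\lambda\gamma}\Big(\frac hT\Big)^{k-1}Q .
\end{equation}
\end{lemma}

\begin{proof}
We have $\{q_x^\theta,q_x^{\theta'}\}=\omega_x^{-1}\sin\omega_x(\theta'-\theta)$. Hence $J_{bb'}(\theta,\theta')=\{r_b^\theta,r_{b'}^{\theta'}\}$ does not depend on the state, and $|J_{bb'}|$ is at most the number of sites shared by $b$ and $b'$. Its sum over either bond index is at most $4d$.

Each new bracket differentiates one of the factors already present and brings in a factor $JU'$. By induction,
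\begin{equation}\label{eq:tree}
 B_k=\sum_{\text{trees}}\ \sum_{b_1,\dots,b_k}\
 \prod_{j=2}^kJ_{b_{j'}b_j}(\theta_{j'},\theta_j)\
 \prod_{i=1}^kU^{(m_i)}\big(r_{b_i}^{\theta_i}\big).
\end{equation}
Here a tree joins each vertex $j=2,\dots,k$ to a vertex $j'<j$, and $m_i$ is the degree of vertex $i$. There are $(k-1)!$ trees, and $m_i\le k-1\le n$, $\sum_im_i=2(k-1)$.

Terms with some $m_i>\lambda$ occur only for even $\lambda$, and they vanish. In the other terms we use $|U^{(m)}(r)|\le\lambda^{m-1}|r|^{\lambda-m}$. The exponents $\lambda-m_i$ are nonnegative and add up to $N=\lambda+(k-1)(\lambda-2)$. The weighted arithmetic--geometric mean inequality gives
\[
 \prod_i\big|U^{(m_i)}\big|
 \le\lambda^{k-2}\prod_iA_{b_i}^{\lambda-m_i}
 \le\lambda^{k-2}\sum_i\frac{\lambda-m_i}{N}\,A_{b_i}^N .
\]
In the $i$th term, sum over all bonds other than $b_i$, starting from the leaves of the tree. This costs at most $(4d)^{k-1}$. Hence
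\[
 |B_k|\le(k-1)!\,\lambda^{k-2}(4d)^{k-1}\sum_bA_b^N .
\]
Now use $A_b^N\le(h/K)^{k-1}A_b^\lambda$, $K=4d\lambda T$ and~\eqref{eq:QA}.
\end{proof}

Since $J$ has finite range, the same estimate shows that~\eqref{eq:tree} converges absolutely and uniformly on compact subsets of $\ell^2$. This justifies the termwise differentiation of $B_k$, $k\le n$, along trajectories.

\subsection*{Magnus expansion}

Let $\Sigma_j=\{0<\theta_1<\dots<\theta_j<T\}$, which has volume $T^j/j!$. Put $D_0=1$ and $D_j=\int_{\Sigma_j}L_{\theta_1}\cdots L_{\theta_j}\,\rmd\theta$. Iterating~\eqref{eq:rot} gives
\begin{equation}\label{eq:dyson}
 f(v(T))=\sum_{j=0}^{l-1}(D_jf)(v(0))
 +\int_{\Sigma_l}(L_{\theta_1}\cdots L_{\theta_l}f)(v(\theta_1))\,\rmd\theta .
\end{equation}

We use one published result, the Chen--Strichartz form of the Magnus series~\cite{St87}. It is the following identity of formal power series in $z$:
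\begin{equation}\label{eq:CS}
 \sum_{j\ge0}z^jD_j=\exp\sum_{k\ge1}z^k\sum_\sigma c_\sigma\int_{\Sigma_k}
 [\dots[L_{\theta_{\sigma(1)}},L_{\theta_{\sigma(2)}}],\dots,L_{\theta_{\sigma(k)}}]\,\rmd\theta .
\end{equation}
Here $\sigma$ runs over the permutations of $1,\dots,k$, and $c_\sigma=(-1)^{e(\sigma)}/\big[k^2\binom{k-1}{e(\sigma)}\big]$, where $e(\sigma)$ is the number of descents of $\sigma$. In particular $|c_\sigma|\le k^{-2}$. Define
\begin{equation}\label{eq:W}
 \Omega_k=(-1)^{k-1}\sum_\sigma c_\sigma\int_{\Sigma_k}
 B_k(\theta_{\sigma(1)},\dots,\theta_{\sigma(k)})\,\rmd\theta,\qquad
 W=\frac\lambda T\sum_{k=1}^n\Omega_k .
\end{equation}
The first term of $W$ is $Q$.

\begin{lemma}\label{lem:cancel}
For $2\le m\le n$ one has $\sum_{k=1}^{m-1}D_{m-k}\Omega_k=0$.
\end{lemma}

\begin{proof}
First keep finitely many bonds and replace $U$ by a polynomial, so that all orders are defined. The Jacobi identity gives $[\{\cdot,f\},\{\cdot,g\}]=-\{\cdot,\{f,g\}\}$. The exponent in~\eqref{eq:CS} is therefore the operator $\{\cdot,\Omega\}$, where $\Omega=\sum_kz^k\Omega_k$. It annihilates $\Omega$, so $\sum_jz^jD_j\Omega=\Omega$. The coefficient of $z^m$ is the claim.

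The claimed identity is a linear relation between integrals of $B_m$, and it involves derivatives of $U$ only up to order $m-1$. It extends to our $U$ by polynomial approximation in $C^{m-1}$ on compact intervals. It then extends to the infinite lattice by the absolute convergence of~\eqref{eq:tree}.
\end{proof}

\subsection*{Drift of the resonant energy}

Set $\eps_*=\gamma/(16\lambda)$.

\begin{proposition}\label{prop:drift}
Let $0<\eps\le\eps_*$, and let $n$ be admissible with $n\eps\le1$. If $h\le\eps$ at all times between $s$ and $t$, then
\begin{equation}\label{eq:driftn}
 \Big|\ln\frac{Q(t)}{Q(s)}\Big|\le\frac{4\eps+|t-s|\,n!\,\eps^n}{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $s<t$. Put $g=\eps/\gamma\le1/32$. In the rotating frame $\dot Q=(\lambda/T)\int_0^TB_2(\theta',\theta)\,\rmd\theta'$, so Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:short}
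 |\dot Q|\le gQ/T .
\end{equation}

The sum in $\Omega_k$ has $k!$ terms, each integrated over a volume $T^k/k!$. Hence $|\Omega_k|\le T^kk^{-2}\sup|B_k|$. For $2\le k\le n$ we have $(k-1)!\,\eps^{k-1}\le\eps(n\eps)^{k-2}\le\eps$. Thus
\begin{equation}\label{eq:WQ}
 |W-Q|\le\frac Q\gamma\sum_{k=2}^n\frac{(k-1)!\,\eps^{k-1}}{k^2}\le gQ .
\end{equation}

Consider a full period $[s',s'+T]\subset[s,t]$, and let $\bar Q$ be the maximum of $Q$ on it. Apply~\eqref{eq:dyson} to $f=\Omega_k$ with $l=n+1-k$, and sum over $k\le n$. The terms with $j=0$ give $W(s')$. The terms with $j\ge1$ have $j+k\le n$ and cancel by Lemma~\ref{lem:cancel}. The remainder for $\Omega_k$ is an integral of brackets $B_{n+1}$ with total weight at most $T^{n+1}k^{-2}$, evaluated on the actual trajectory. Lemma~\ref{lem:B} gives
\begin{equation}
 |W(s'+T)-W(s')|\le\frac2\gamma\,n!\,\eps^n\,\bar Q .
\end{equation}
By~\eqref{eq:short} and~\eqref{eq:WQ}, $\bar Q\le e^g(1-g)^{-1}W\le2W$ at both ends of the period. So $\ln W$ changes by at most $4\,n!\,\eps^n/\gamma\le T\,n!\,\eps^n/\gamma$ per period.

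Add these changes over the consecutive full periods starting at $s$. Passing between $\ln W$ and $\ln Q$ at the two ends costs at most $2g/(1-g)$. The last incomplete period costs at most $g$, by~\eqref{eq:short}. These errors total less than $4g$.
\end{proof}

For even $\lambda$ we take $n=\lfloor1/\eps\rfloor$, so that $n!\,\eps^n\le n!/n^n\le2^{1-n}\le4\cdot2^{-1/\eps}$. For other $\lambda$ we take $n_\lambda=\lceil\lambda\rceil-1$, which satisfies $n_\lambda\eps_*\le1$. Whenever $h\le\eps\le\eps_*$ between $s$ and $t$, we obtain
\begin{equation}\label{eq:drift}
 \Big|\ln\frac{Q(t)}{Q(s)}\Big|\le\frac{4\eps+|t-s|\,\phi(\eps)}{\gamma},\qquad
 \phi(\eps)=\begin{cases}4\cdot2^{-1/\eps}&\lambda\text{ even},\\[2pt]
 n_\lambda!\,\eps^{n_\lambda}&\text{otherwise}.\end{cases}
\end{equation}

By~\eqref{eq:hQ}, smallness of $Q$ implies smallness of $h$, so this estimate closes on itself. Put
\begin{equation}
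 Q_\eps=\gamma\,(\eps/K)^{\lambda/(\lambda-2)},\qquad
 \tau(\eps)=\frac{\gamma}{2\phi(\eps)} .
\end{equation}

\begin{proposition}\label{prop:back}
For every solution and every $0<\eps\le\eps_*$,
\begin{equation}\label{eq:back}
 Q(t)\ge\tfrac12\min\{Q(0),Q_\eps\}\qquad\text{for }|t|\le\tau(\eps).
\end{equation}
\end{proposition}

\begin{proof}
If $Q(t)\ge Q_\eps/2$ there is nothing to prove. Otherwise follow the solution from time $t$ towards time $0$. Suppose that $Q$ reaches the value $2Q(t)$, and let $s$ be the first time at which it does so. Between $t$ and $s$ we have $Q\le Q_\eps$, hence $h\le\eps$ by~\eqref{eq:hQ}. Then~\eqref{eq:drift} gives $\ln2\le\frac18+\frac12$, which is false. Therefore $Q(0)<2Q(t)$.
\end{proof}

\section{Bounds on Spreading}
\label{sec:res}

\subsection*{Even coupling power, arbitrary energy}

Our main result applies at every late time, and not only along a sequence of times.

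\begin{theorem}\label{thm:main}
Let $\lambda\ge4$ be even and $d\ge1$. Every solution satisfies, for all $t$,
\begin{equation}\label{eq:Qlog}
 Q(t)\ge\tfrac12\min\big\{Q(0),\ c\,[\ln(2+|t|)]^{-\lambda/(\lambda-2)}\big\}.
\end{equation}
For all $t$ beyond a time that depends only on $Q(0)$, $d$ and $\lambda$,
\begin{equation}\label{eq:P}
 P(t)\le CE^2(\ln t)^{4/(\lambda-2)},
\end{equation}
and the sites with
\begin{equation}\label{eq:core}
 E_x(t)>c\,E^{-2/(\lambda-2)}(\ln t)^{-2\lambda/(\lambda-2)^2}
\end{equation}
together carry an energy of at least $c\,(\ln t)^{-2/(\lambda-2)}$. In particular, $M(t)$ exceeds the right-hand side of~\eqref{eq:core}.
\end{theorem}

\begin{proof}
Choose $1/\eps=1/\eps_*+\log_2(1+|t|)$. Since $2^{1/\eps_*}\ge1/\eps_*\ge8/\gamma$, we have
\[
 \tau(\eps)=\frac\gamma8\,2^{1/\eps_*}(1+|t|)\ge|t| .
\]
Proposition~\ref{prop:back} now gives~\eqref{eq:Qlog}. For large $t$ it follows that $Q(t)\ge Q_*:=c\,(\ln t)^{-\lambda/(\lambda-2)}$.

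Because $\lambda\ge4$, $\sum_xE_x^{\lambda/2}\le(\sum_xE_x^2)^{\lambda/4}=(E^2/P)^{\lambda/4}$. By~\eqref{eq:QM}, $P\le E^2(G/Q_*)^{4/\lambda}$, which is~\eqref{eq:P}.

Finally, let $\delta=(Q_*/2GE)^{1/a}$, which has the form of the threshold in~\eqref{eq:core}. Let $E_{\rm core}$ be the energy on the sites with $E_x>\delta$. Splitting the sum in~\eqref{eq:QM} gives $Q_*/G\le E_{\rm core}^{\lambda/2}+\delta^aE$. Hence $E_{\rm core}\ge(Q_*/2G)^{2/\lambda}$.
\end{proof}

This excludes the power laws for $P$ and $M$ in~\eqref{eq:nde2}. It also excludes them for any other choice of the NDE index. If a two-dimensional packet has a single scale, in the sense that $\dn=O(P)$, then its second moment is itself only $O\big((\ln t)^{4/(\lambda-2)}\big)$.

The theorem accounts for the behavior of the structural entropy found in~\cite{MP12}. Suppose that at a large time $t$ the sites with $w_x\le t^{-\nu}$ carry at least a fraction $f$ of the energy. These sites alone contribute at least $f\nu\ln t$ to $S$. By~\eqref{eq:P},
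\begin{equation}\label{eq:Sstr}
 S_{\rm str}(t)\ge f\nu\ln t-\frac4{\lambda-2}\ln\ln t-\ln(CE^2).
\end{equation}
For an upper bound in $d=2$, spread each $w_x$ uniformly over its unit cell and compare with the Gaussian of the same variance. This gives $S_{\rm str}\le S\le\ln[\pi e(\dn+1/6)]$. So if a fixed fraction of the energy is diluted as a power of $t$, and $\dn$ grows at most as a power of $t$, then $S_{\rm str}$ lies between two positive multiples of $\ln t$. If instead $S_{\rm str}$ stays bounded, then $S=O(\ln\ln t)$.

\subsection*{Even coupling power, small energy}

The resonance argument behind~\eqref{eq:nde1} refers to small amplitudes. In that limit a fixed fraction of the energy remains concentrated for an exponentially long time.

\begin{theorem}\label{thm:small}
Let $\lambda\ge4$ be even, and fix the frequencies and a finite set $\Lambda$ of sites. There are constants $c,E_0>0$, which may depend on these, such that every solution initially supported in $\Lambda$ with $E\le E_0$ satisfies
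\begin{equation}
 M(t)\ge cE,\qquad P(t)\le c^{-2}\qquad\text{for }|t|\le\exp(cE^{-a}).
\end{equation}
\end{theorem}

\begin{proof}
Let $H_0$ be the harmonic part of $H$. On the finite-dimensional space of states supported in $\Lambda$, the functions $Q$, $H_0^{\lambda/2}$ and $H-H_0$ are continuous and homogeneous of degree $\lambda$. The first two are positive away from zero. For $E\le1$ it follows that $E\le CH_0$ and $Q(0)\ge c_1E^{\lambda/2}$, with $c_1>0$.

Choose $\eps$ so that $Q_\eps=c_1E^{\lambda/2}$. Then $\eps$ is a constant times $E^a$, so $\eps\le\eps_*$ and $\tau(\eps)\ge\exp(cE^{-a})$ for small $E$. Proposition~\ref{prop:back} gives $Q(t)\ge c_1E^{\lambda/2}/2$ on this time interval. The claims follow from~\eqref{eq:QM} and $P\le(E/M)^2$.
\end{proof}

This covers the $5\times5$ initial excitations of~\cite{MP12} when their energy is small. The NDE predicts $M/E\to0$ as soon as $E^at\to\infty$. Theorem~\ref{thm:small} shows that one site, whose position may change, keeps a fixed share of the energy. This discrepancy survives any spatial smoothing of the profile over a region small compared with the predicted packet.

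\subsection*{Decay of the peak, general coupling power}

Proposition~\ref{prop:drift} requires only that the peak be small. This gives sharper bounds along a sequence of times, and it covers potentials of finite smoothness.

\begin{theorem}\label{thm:peak}
Every solution has the following properties.

(i) If $\lambda\ge4$ is even, then
\[
 \limsup_{t\to\infty}\,(\log_2t)^{2/(\lambda-2)}M(t)\ge\tfrac18\,(32\pi d\lambda)^{-2/(\lambda-2)} .
\]

(ii) For any real $\lambda>2$, the bound $M(t)=O(t^{-\nu})$ is impossible if
\[
 \nu>\frac{2}{(\lambda-2)(\lceil\lambda\rceil-1)} .
\]
\end{theorem}

\begin{proof}
Suppose that $t_j\uparrow\infty$, that $h\le\eps_j\le\eps_*$ on $[t_j,t_{j+1}]$, and that
\begin{equation}\label{eq:sum}
 \sum_j\big[\eps_j+(t_{j+1}-t_j)\,\phi(\eps_j)\big]<\infty .
\end{equation}
By~\eqref{eq:drift}, $\ln Q(t_j)$ then has a finite limit. By~\eqref{eq:QM}, $M(t)$ cannot tend to zero. If either claim fails, $M(t)$ does tend to zero, so it suffices to verify~\eqref{eq:sum}.

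If (i) fails, then~\eqref{eq:QM} gives $h(t)\le1/(4\log_2t)$ for all $t\ge t_0$, with $t_0$ large. Take $t_{j+1}=t_j^2$ and $\eps_j=1/(4\log_2t_j)$. Then $\eps_j=2^{-j}\eps_0$ and $\phi(\eps_j)=4/t_{j+1}^2$, so~\eqref{eq:sum} holds.

For even $\lambda$, (ii) follows from (i). If (ii) fails for another $\lambda$, take $t_j=2^j$ and $\eps_j=C'2^{-ja\nu}$ for large $j$, where $C'$ depends on the solution. The hypothesis on $\nu$ reads $n_\lambda a\nu>1$, so~\eqref{eq:sum} holds again.
\end{proof}

The two-dimensional NDE has $\nu=2/\lambda$. For this value the condition in (ii) becomes $\lceil\lambda\rceil-1>\lambda/(\lambda-2)$, which holds for every $\lambda>3$. For $\lambda=4$, part (i) says that the peak exceeds $c/\ln t$ at arbitrarily late times, with $c$ independent of the initial state and its energy.

\subsection*{Commensurate disorder}

The constants in Theorems~\ref{thm:main} and~\ref{thm:peak} do not depend on the arrangement of the integers $\omega_x$. After rescaling time and amplitude, these theorems apply to any mixture of finitely many kinds of oscillators with rational frequency ratios. For a random binary mixture of this kind they hold for every realization and in every dimension. Such discrete distributions are not covered by~\cite{DGHH25}.

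\section{Conclusion}

We have shown that the self-similar solution of the NDE does not describe the full wave packet in a regular lattice of harmonic oscillators with strongly nonlinear coupling. The resonant energy $Q$ must vanish for the packet to dilute, but the smaller it becomes, the better it is conserved. For even $\lambda$ this limits the participation number to a power of $\ln t$, for all finite-energy initial states and in all dimensions. It also forces the growth of the structural entropy whenever a finite part of the energy is diluted as a power law. The long-lived peaks suggested in~\cite{MP12} are thus unavoidable.

We have neither proved nor disproved the law~\eqref{eq:nde1} for the second moment. It may hold for a dilute halo around the concentrated core, and the NDE may describe that halo. At fixed $E$, our lower bound on the core energy tends to zero logarithmically. We do not know whether the core really decays, or whether the logarithmic exponents are optimal. The constants are too crude for a quantitative comparison with simulations. Finally, the proof needs a periodic uncoupled flow. It says nothing about anharmonic local potentials or continuous frequency distributions, and in two dimensions it leaves the range $2<\lambda\le3$ open.

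\end{document}
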